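\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Coker}{\mathrm{Coker}\,}
\newcommand{\dr}{\Delta_R}
\newcommand{\eps}{\varepsilon}
\newcommand{\inc}{\subseteq}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\ere}{\hfill$\Diamond$\end{remark}}

\title{\Large\bf EXISTENCE OF STRONG CONNECTIONS IN THE HOPF-GALOIS AND COALGEBRA-GALOIS THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

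\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when a Galois extension $B\inc P$ has a strong connection, assuming nothing about
the antipode or the entwining map. For an arbitrary Hopf algebra over a field, a strong
connection exists if and only if $P$ is left flat over $B$ and has a total integral. Right
faithful flatness is sufficient. Counterexamples show that it is not necessary, that left
faithful flatness is not sufficient, and that the flatness condition cannot be dropped.
For coalgebra-Galois extensions we obtain a similar criterion and a normal basis theorem.
We then construct a quantum homogeneous space of a cosemisimple Hopf algebra that is faithfully
flat on both sides and has no strong connection. This settles in the negative a problem of
Schauenburg and Schneider and a question of Masuoka.
\end{abstract}

\section*{Introduction}

Strong connections were introduced in \cite{h96} as a class of connections on quantum principal
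bundles. D\c{a}browski, Grosse and Hajac proved \cite[Theorem~2.3]{dgh} that a strong connection
on an $H$-Galois extension $B\inc P$ amounts to a unital left $B$-linear right $H$-colinear
splitting of the multiplication map $B\ot P\to P$. From such a splitting they computed the
projectors that enter the Chern-Connes pairing. They also deduced that $P$ is projective and
faithfully flat as a left $B$-module \cite[Corollary~2.4]{dgh}. Their theorem describes strong
connections. Our subject is their existence.

The best existence results known to us are those of Schauenburg and Schneider
\cite[Section~5]{ss}. If the antipode of $H$ is {\em bijective}, then every faithfully flat
$H$-Galois extension over a field has a strong connection \cite[Theorem~5.6]{ss}. In that case
left and right faithful flatness coincide, by Schneider's theorem \cite[Theorem~I]{s90}.
For Galois extensions by a quotient coalgebra and right module of $H$, they obtain strong
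connections when the quotient is {\em cosemisimple} and the ground field is, say, $\IC$.
In the introduction to \cite{ss} they single out two properties of such extensions: equivariant
projectivity, and injectivity of all Hopf modules as comodules. They leave open how generally
either holds, even for quantum homogeneous spaces. A closely related question was asked by
Masuoka \cite[Question~1.9]{m94}: if $H$ is faithfully flat over a coideal subalgebra, are all
nonzero relative Hopf modules projective generators over that subalgebra? Skryabin \cite{sk}
records this as open, also under two-sided faithful flatness, and answers the two-sided version
affirmatively under a finiteness condition on global dimension.

We remove both the bijectivity and the cosemisimplicity assumption. For a Galois extension by
{\em any} Hopf algebra over any field, we prove
\[
\text{right faithfully flat}\ \Longrightarrow\ \text{strong connection}
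\ \Longleftrightarrow\ \text{left flat with a total integral}.
\]
One would like to replace the last condition by left faithful flatness, and so obtain the
converse of \cite[Corollary~2.4]{dgh}. We show that this converse is false. A total integral
alone is not enough either. The first implication can be reversed for all $H$-Galois extensions
exactly when the antipode of $H$ is bijective. For coalgebra-Galois extensions over a perfect
field, we prove that, for left flat extensions, the two properties of \cite{ss} are equivalent,
and that they can be tested on simple comodules. Both can fail for a quantum homogeneous space
that is faithfully flat on both sides. The same example answers Masuoka's question negatively.

Section~1 fixes notation and collects the known facts that we use. Section~2 contains the
existence theorems and a normal basis decomposition, from which strong connections can be read
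off. In Section~3 we construct the three kinds of Hopf-Galois extensions that show the sharpness
of the criterion. Section~4 is devoted to the quantum homogeneous space without a strong
connection. In the Appendix we establish the properties of free Hopf algebras needed in
Section~3.

\section{Preliminaries}

We work over a field $k$ with algebraic closure $\bar k$. Algebras are unital, and $\ot$ means
$\ot_k$. Comodules are right comodules unless stated otherwise, with coaction
$\dr v=v\sw0\ot v\sw1$. We denote multiplication by $m$, the counit by $\eps$ and the antipode
by~$S$. {\em The antipode is not assumed to be injective or surjective.}

Let $C$ be a coalgebra. Every comodule $N$ is the union of its finite-dimensional subcomodules
and has an essential socle. It is injective iff it is a direct summand of $N\ot C$, iff
$\Hom^C(-,N)$ is exact on finite-dimensional comodules. Direct sums of injective comodules are
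injective. We write $E(N)$ for the injective hull. The letter $L$ always runs over
representatives of the isomorphism classes of simple comodules.

\begin{definition}[\cite{bh99}]
Let $e\in C$ be group-like, and let $P$ be an algebra and a $C$-comodule with $\dr1=1\ot e$. Put
$B=\{b\in P\mid \dr(bp)=b\,\dr p \text{ for all } p\in P\}$. We call $B\inc P$ a (coaugmented)
{\em $C$-Galois extension} iff the map
\[
\chi:P\ot_BP\to P\ot C,\qquad p\ot_B q\mapsto pq\sw0\ot q\sw1,
\]
is bijective.
\end{definition}

\begin{definition}[\cite{dgh,bh04}]
A {\em strong connection} on a $C$-Galois extension $B\inc P$ is a left $B$-linear colinear map
$s:P\to B\ot P$ such that $m\circ s=\id$ and $s(1)=1\ot1$. Here $C$ coacts on the second factor
of $B\ot P$.
\end{definition}

A $C$-Galois extension has a canonical entwining map $\psi:C\ot P\to P\ot C$, given by
$\psi(c\ot p)=\chi(\chi^{-1}(1\ot c)p)$. An {\em entwined module} is a right $P$-module and
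$C$-comodule $M$ with $\dr(np)=n\sw0\psi(n\sw1\ot p)$ for $n\in M$, $p\in P$. We put
$M^{coC}=\{n\in M\mid\dr n=n\ot e\}$. The algebra $P$ is an entwined module, and $P^{coC}=B$.

In all our examples $P$ is a comodule algebra over a Hopf algebra $H$, the coalgebra $C$ is the
quotient of $H$ by a right ideal and coideal, and $e$ is the class of~$1$. Then
$\psi(c\ot p)=p\sw0\ot cp\sw1$, so entwined modules make sense whether or not $\chi$ is
bijective. For $C=H$ they are the usual Hopf modules. The next lemma is standard; see
\cite[Section~1]{ss} and \cite[28.19]{bw}.

\begin{lem}\label{known}
In either of the above settings, the following hold.
\begin{enumerate}
\item[1)] For every comodule $V$, the free module $V\ot P$ is an entwined module, and
$\Hom^C_P(V\ot P,M)\cong\Hom^C(V,M)$ naturally. In particular, $\Hom_P^C(P,M)\cong M^{coC}$.
The cofree comodule $P\ot C$ is an entwined module, and $\psi$ is a morphism of entwined modules.
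\item[2)] If $\chi$ is bijective and $P$ is left flat over $B$, then the action
$M^{coC}\ot_BP\to M$ is an isomorphism for every entwined module $M$.
\item[3)] If $P$ is a projective generator of the category of entwined modules, then
$(-)^{coC}$ is an equivalence onto the category of right $B$-modules, $\chi$ is bijective, and
$P$ is left faithfully flat over $B$.
\end{enumerate}
\end{lem}

\noindent
The first assertion of 3) is the Gabriel-Mitchell theorem, which applies because $(-)^{coC}$
commutes with direct sums. The left $B$-module associated with a comodule $V$ is
\[
\Gamma(V):=\Hom^C(V,P).
\]

Now let $C=H$ be a Hopf algebra. A {\em total integral} is a unital colinear map $H\to P$
\cite{d85}. For $V$ finite-dimensional, with basis $\{e_i\}$ and dual basis $\{e^i\}$, the dual
$V^*$ is a comodule via $f\sw0(v)f\sw1=f(v\sw0)S(v\sw1)$. The evaluation $V^*\ot V\to k$ is
colinear, and $\sum_ie_i\ot e^i$ is coinvariant. Hence
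\begin{equation}\label{adj}
\begin{aligned}
\Hom^H(N\ot V,N')&\cong\Hom^H(N,N'\ot V^*),\\
\Hom^H(V^*\ot N,N')&\cong\Hom^H(N,V\ot N').
\end{aligned}
\end{equation}
Thus $-\ot V^*$ and $V\ot-$ are right adjoints of exact functors, and so preserve injectivity.
Each $\Gamma(V)$ is now a $B$-bimodule, and multiplication in $P$ gives a map
\begin{equation}\label{nu}
\nu_{U,V}:\Gamma(U)\ot_B\Gamma(V)\to\Gamma(U\ot V),\qquad
\nu_{U,V}(\alpha\ot\xi)(u\ot v)=\alpha(u)\xi(v).
\end{equation}

Finally, for a nonempty countable set $J$, let $K_J$ be Takeuchi's free Hopf algebra \cite{t71}
on the direct sum of $J$ copies of the $2\times2$ matrix coalgebra. It is the free product of
$J$ copies of $K_{\{1\}}$. For $\alpha\in J$, let $C_\alpha\inc K_J$ be the $\alpha$-th matrix
coalgebra and $Y_\alpha$ its two-dimensional comodule. The following lemma is proved in the
Appendix. Its first part is due to Nichols \cite{n78}.

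\begin{lem}\label{free}
1) The antipode of $K_J$ is injective, and $C_\alpha\cap S(K_J)=0$.\\
2) $\Hom^{K_J}(V^*,Y_\alpha)=0=\Ext^1(V^*,Y_\alpha)$ for every finite-dimensional
$K_J$-comodule~$V$.
\end{lem}

\section{Existence of strong connections}

When $C$ is cosemisimple, $P$ is the sum of its isotypic components. Our starting point is that
a similar decomposition survives in general, with simple comodules replaced by their injective
hulls.

\begin{lem}\label{lift}
Let $k$ be algebraically closed, and let an algebra $B$ act from the left by colinear maps on an
injective $C$-comodule $M$. If all the $B$-modules $\Hom^C(L,M)$ are projective, then there is a
$B$-linear colinear isomorphism
\[
\theta:\bigoplus_L\Hom^C(L,M)\ot E(L)\longrightarrow M
\]
such that $\theta(\xi\ot l)=\xi(l)$ for $l\in L$.
\end{lem}

\begin{proof}
The restriction map $\Hom^C(E(L),M)\to\Hom^C(L,M)$ is $B$-linear, and it is surjective because
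$M$ is injective. By projectivity it has a $B$-linear section $\sigma_L$. Put
$\theta(\xi\ot y)=\sigma_L(\xi)(y)$ for $y\in E(L)$. This map is $B$-linear and colinear. The
socle of its domain is $\bigoplus_L\Hom^C(L,M)\ot L$. By Schur's lemma, $\theta$ maps this socle
bijectively onto the socle of $M$. Hence $\theta$ is one-to-one. Its image is an injective
comodule, so it is a direct summand of $M$. Since it contains the socle, it is all of $M$.
\end{proof}

\begin{theorem}\label{main1}
Let $B\inc P$ be a $C$-Galois extension over a perfect field. The following are equivalent:
\begin{enumerate}
\item[1)] There is a strong connection.
\item[2)] $P$ is left flat over $B$, and every entwined module is injective as a comodule.
\item[3)] $P$ is injective as a comodule, and $\Gamma(V)$ is finitely generated projective over
$B$ for every finite-dimensional comodule $V$.
\item[4)] $P$ is injective as a comodule, and $\Gamma(L)$ is projective over $B$ for every simple
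comodule~$L$.
\end{enumerate}
Over an arbitrary field we have 1)$\Rightarrow$2)$\Rightarrow$3)$\Rightarrow$4), and 1) holds if
and only if it holds after extending scalars to $\bar k$.
\end{theorem}

\begin{proof}
1)$\Rightarrow$2). The map $s$ makes $P$ a direct summand of the free module $B\ot P$, so $P$ is
left flat. Choose a $k$-linear projection $\lambda:P\to B$ onto $B$. The composite
\[
P\ot C\xrightarrow{\ \chi^{-1}\ }P\ot_BP\xrightarrow{\ \id\ot_Bs\ }P\ot P
\xrightarrow{\ \lambda\ot\id\ }B\ot P\xrightarrow{\ m\ }P
\]
is colinear for the coactions on the last factors. It sends $\dr p=\chi(1\ot_Bp)$ to
$m(s(p))=p$. Hence $P$ is an injective comodule. Let $M$ be an entwined module. By
Lemma~\ref{known}, $M\cong M^{coC}\ot_BP$. The map $\id\ot_Bs$ makes this comodule a direct
summand of $M^{coC}\ot P$, which is a sum of copies of $P$. So $M$ is injective.

2)$\Rightarrow$3). The comodule $P$ is injective because it is an entwined module. Short exact
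sequences of entwined modules split as sequences of comodules. By Lemma~\ref{known}, $V\ot P$ is
therefore a projective entwined module. By the same lemma, it is generated over $P$ by its
coinvariants. As $\dim V<\infty$, finitely many coinvariants suffice. Thus $V\ot P$ is a direct
summand of some $P^n$ in the category of entwined modules. Applying $\Hom_P^C(-,P)$ shows that
$\Gamma(V)$ is a direct summand of $B^n$.

3)$\Rightarrow$4) is trivial.

4)$\Rightarrow$1) for $k=\bar k$. Choose $B$-linear splittings
$s_L:\Gamma(L)\to B\ot\Gamma(L)$ of the actions. For $\Gamma(ke)=B$ take $s_{ke}(b)=b\ot1$. With
$\theta$ from Lemma~\ref{lift}, put
\begin{equation}\label{s}
s:=(\id_B\ot\theta)\circ\Big(\bigoplus_Ls_L\ot\id_{E(L)}\Big)\circ\theta^{-1}.
\end{equation}
This is a left $B$-linear colinear splitting of $m$. It is unital because $\theta(1\ot e)=1$.

Next, denote the extension of scalars to $\bar k$ by a bar. If $s$ is a strong connection, so is
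its extension. Conversely, let $s':P\ot\bar k\to B\ot P\ot\bar k$ be a strong connection on
$\bar B\inc\bar P$. Choose a $k$-linear map $f:\bar k\to k$ with $f(1)=1$. Then
$p\mapsto(\id\ot\id\ot f)(s'(p\ot1))$ is a strong connection on $B\inc P$.

It remains to show that 4) passes to $\bar k$ when $k$ is perfect. The comodule $\bar P$ is a
direct summand of $\bar P\ot_{\bar k}\bar C$, so it is injective. Every simple $\bar C$-comodule
$L'$ is a composition factor of some $\bar L$. Since $k$ is perfect, $\bar L$ is semisimple.
Hence $\Hom^{\bar C}(L',\bar P)$ is a direct summand of the projective $\bar B$-module
$\Gamma(L)\ot\bar k$.
\end{proof}

\begin{corollary}[normal basis]\label{nb}
Over an algebraically closed field, a $C$-Galois extension has a strong connection if and only if
\[
P\cong\bigoplus_LN_L\ot E(L)
\]
as a left $B$-module and right $C$-comodule, with all $N_L$ projective over $B$. In that case
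$N_L\cong\Gamma(L)$ is finitely generated. Moreover, every family of $B$-linear splittings $s_L$
of the actions $B\ot\Gamma(L)\to\Gamma(L)$, with $s_{ke}(1)=1\ot1$, is induced by a strong
connection.
\end{corollary}

\begin{proof}
Such a decomposition makes $P$ injective and gives $\Gamma(L)\cong N_L$, so it implies 4). The
converse is Lemma~\ref{lift}, and finite generation follows from 3). The connection (\ref{s})
satisfies $s\circ\xi=s_L(\xi)$ for $\xi\in\Gamma(L)$, where $B\ot\Gamma(L)$ is identified with
$\Hom^C(L,B\ot P)$.
\end{proof}

To relate Theorem~\ref{main1} to right faithful flatness, we need a well-known observation.

\begin{lem}\label{mu}
Let $B\inc P$ be a $C$-Galois extension with $P$ right faithfully flat over $B$. Then $P$ is an
injective comodule, and for finite-dimensional $V$ the map
\[
\mu_V:P\ot_B\Gamma(V)\to\Hom(V,P),\qquad p\ot_B\xi\mapsto p\,\xi(\cdot),
\]
is bijective.
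\end{lem}

\begin{proof}
The module $\Gamma(V)$ is the kernel of the left $B$-linear map $\Hom(V,P)\to\Hom(V,P\ot C)$
given by $\xi\mapsto\dr\circ\xi-(\xi\ot\id)\circ\dr$. By right flatness,
\[
P\ot_B\Gamma(V)\cong\Hom^C(V,P\ot_BP)\cong\Hom^C(V,P\ot C)\cong\Hom(V,P),
\]
and the composite is $\mu_V$. So $P\ot_B\Gamma(-)$ is exact on finite-dimensional comodules. By
faithful flatness, so is $\Gamma$.
\end{proof}

We can now treat Hopf-Galois extensions. Two ingredients of the proof are borrowed. The
retraction (\ref{doi}) is Doi's \cite{d85}. The idea of deriving projectivity of associated
modules from the bijectivity of (\ref{nu}) goes back to Ulbrich \cite{u89} and Schauenburg
\cite{s04}.

\begin{theorem}\label{main2}
Let $H$ be any Hopf algebra over any field, and let $B\inc P$ be an $H$-Galois extension. The
following are equivalent:
\begin{enumerate}
\item[1)] There is a strong connection.
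\item[2)] $P$ is left flat over $B$, and there is a total integral.
\item[3)] $P$ is injective as a comodule, and $\Gamma(V)$ is finitely generated projective as a
left $B$-module for every finite-dimensional comodule $V$.
\end{enumerate}
These conditions hold whenever $P$ is right faithfully flat over $B$.
\end{theorem}

\begin{proof}
1)$\Rightarrow$3) is contained in Theorem~\ref{main1}.

3)$\Rightarrow$2). By injectivity, the unit map $k\to P$ extends along $k\to H$ to a total
integral. For a finite-dimensional subcoalgebra $C'\inc H$, the left $B$-module
$\dr^{-1}(P\ot C')$ is isomorphic to $\Gamma(V)$, where $V$ is the right comodule dual to the
left comodule $C'$. Thus $P$ is a directed union of projective left modules, and so it is flat.

2)$\Rightarrow$1). Condition 2) is preserved by extending scalars. By the last assertion of
Theorem~\ref{main1}, we may therefore assume $k=\bar k$. Let $\varphi$ be a total integral and
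$M$ a Hopf module. The map
\begin{equation}\label{doi}
M\ot H\to M,\qquad n\ot h\mapsto n\sw0\,\varphi\big(S(n\sw1)h\big),
\end{equation}
is a colinear retraction of the coaction. So $M$ is injective, and Theorem~\ref{main1} applies.

Finally, let $P$ be right faithfully flat. We verify 3). Injectivity is given by Lemma~\ref{mu}.
For finite-dimensional $U$ and $V$, the composite $\mu_{U\ot V}\circ(\id\ot_B\nu_{U,V})$ equals
\[
P\ot_B\Gamma(U)\ot_B\Gamma(V)\xrightarrow{\ \mu_U\ot\id\ }\Hom(U,P\ot_B\Gamma(V))
\xrightarrow{\ \mu_V\circ\,-\ }\Hom(U\ot V,P).
\]
This is bijective by Lemma~\ref{mu}. By faithful flatness, $\nu_{U,V}$ is bijective. Take
$U=V^*$ and view the evaluation as an element of $\Gamma(V^*\ot V)$. We obtain finitely many
$\alpha_j\in\Gamma(V^*)$ and $\xi_j\in\Gamma(V)$ such that $\sum_j\alpha_j(f)\xi_j(v)=f(v)1$ for
all $f\in V^*$, $v\in V$. For $\xi\in\Gamma(V)$ put $\beta_j(\xi)=\sum_i\xi(e_i)\alpha_j(e^i)$.
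This element is coinvariant, so $\beta_j$ is a left $B$-linear map $\Gamma(V)\to B$. Moreover,
\[
\sum_j\beta_j(\xi)\xi_j(v)=\sum_i\xi(e_i)e^i(v)=\xi(v).
\]
Thus $\{\xi_j,\beta_j\}$ is a finite dual basis of $\Gamma(V)$.
\end{proof}

\begin{remark}
For a bijective antipode, the last assertion of Theorem~\ref{main2} is \cite[Theorem~5.6]{ss}.
The implication 1)$\Rightarrow$3) shows that bijectivity is also unnecessary in
\cite[Corollary~2.6]{dgh}. Since $\Gamma$ is exact, it induces a homomorphism from the
Grothendieck group of finite-dimensional comodules to $K_0(B)$. So the Chern-Connes pairing of
associated modules is defined for every right faithfully flat Hopf-Galois extension.
\ere

Theorem~\ref{main1} also yields strong connections on many quantum homogeneous spaces whose
coalgebra is not cosemisimple.

\begin{corollary}\label{hom}
Let $H$ be a Hopf algebra with bijective antipode over a perfect field. Let $B\inc H$ be a left
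coideal subalgebra over which $H$ is left and right faithfully flat, and put $C=H/B^+H$, where
$B^+=B\cap\Ker\eps$. If $B$ has finite weak global dimension, then the $C$-Galois extension
$B\inc H$ has a strong connection.
\end{corollary}

\begin{proof}
By Takeuchi's theorem, $B=H^{coC}$ and the extension is $C$-Galois (see \cite{t79} and
\cite[Corollary~1.2]{sk}). By Lemma~\ref{mu}, $H$ is an injective $C$-comodule. The coproduct of
$H$ makes each $\Gamma(L)$ a left-left $(H,B)$-Hopf module. Under our hypotheses all such modules
are projective over $B$, by \cite[Theorem~8.6]{sk} applied to $H^{cop}$. So condition 4) of
Theorem~\ref{main1} holds.
\end{proof}

\section{Sharpness of the Hopf-Galois criterion}

We show in turn that right faithful flatness is not necessary for a strong connection, that left
faithful flatness is not sufficient, and that a total integral is not sufficient. The first
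phenomenon occurs for every Hopf algebra whose antipode is not bijective.

\begin{theorem}\label{ex1}
The antipode of $H$ is bijective if and only if every $H$-Galois extension with a strong
connection is right flat.
\end{theorem}

\begin{proof}
An extension with a strong connection is left faithfully flat \cite[Corollary~2.4]{dgh}. If $S$
is bijective, it is then right faithfully flat by \cite[Theorem~I]{s90}.

Conversely, let $W$ be the left regular $H$-module. Then $B=k\oplus W$, with $W^2=0$, is an
$H$-module algebra. The smash product $P=B\#H$ is an $H$-Galois extension of $B$, and
$s(b\#h)=b\ot(1\#h)$ is a strong connection. The ideal $W$ annihilates $W\#H$ from the right,
and its right action on $1\#H$ is given by
\[
\gamma:H\ot W\to W\ot H,\qquad h\ot w\mapsto h\sw1w\ot h\sw2 .
\]
Since $W^2=0$, we have
\[
P\ot_BW=(P/PW)\ot W=(H\ot W)\oplus(\Coker\gamma\ot W).
\]
The multiplication map $P\ot_BW\to P$ is $\gamma$ on the first summand and zero on the second.
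If $P$ is right flat, this map is injective, so $\gamma$ is bijective. Now
\[
\gamma\big(xS(y\sw1)\ot y\sw2\big)=x\sw1\ot x\sw2S(y),\qquad x,y\in H.
\]
The maps $x\ot y\mapsto xS(y\sw1)\ot y\sw2$ and $x\ot y\mapsto x\sw1\ot x\sw2y$ are bijective
for every Hopf algebra. Hence $\id\ot S$ is bijective, and so is $S$.
\end{proof}

For the second phenomenon we need an obstruction to strong connections. Fix a right $H$-module
$T$. We call a comodule $V$ {\em $T$-regular} if the map
\[
\psi_V:T\ot V\to V\ot T,\qquad t\ot v\mapsto v\sw0\ot tv\sw1,
\]
is injective. This map is natural in $V$, and
$\psi_{V\ot V'}=(\id_V\ot\psi_{V'})\circ(\psi_V\ot\id_{V'})$. So $T$-regularity passes to
subcomodules, extensions, direct sums, directed unions and tensor products. It need not pass to
quotients, and this is what we exploit.

If $N$ is a left comodule, let $N^S$ denote $N$ with the right coaction
$n\mapsto n\sw0\ot S(n\sw{-1})$. It is $T$-regular, because $\psi_{N^S}$ has the inverse
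$n\ot t\mapsto tn\sw{-1}\ot n\sw0$. In particular, all duals $V^*$ are $T$-regular, and so are
$H^S$ and $H^S/k1=(H/k1)^S$.

\begin{lem}\label{toep}
Suppose that some comodule is not $T$-regular, but that every finite-dimensional comodule is a
quotient of a $T$-regular one. Then there is a left faithfully flat $H$-Galois extension without
a strong connection.
\end{lem}

\begin{proof}
For each isomorphism class of finite-dimensional comodules, choose a representative $V$ and a
colinear surjection $\pi_V:W_V\to V$ with $W_V$ $T$-regular. Put $U=\bigoplus_VV^*$ and
$W=\bigoplus_VW_V$. Define a colinear pairing $U\ot W\to k$ by $\langle f,w\rangle=f(\pi_Vw)$ on
$V^*\ot W_V$, and by zero on the other summands. The comodule $A=H^S$ is a comodule algebra for
the multiplication opposite to that of $H$. Let $P$ be the free product of $A$ with the tensor
algebra of $U\oplus W$, modulo the relations
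\[
uw=\langle u,w\rangle1,\qquad u\in U,\ w\in W.
\]
It is a comodule algebra, since the pairing is colinear. Denote by $\iota:A\to P$ the canonical
map.

We first show that $P$ is a projective generator of the category of Hopf modules. On every Hopf
module $M$, the formula $n\mapsto n\sw0\iota(n\sw1)$ defines a natural projection onto
$M^{coH}$. So $(-)^{coH}$ is exact, and $P$ is projective. Every $n\in M$ has the form
$\xi(\pi_Vw)$ for some $V$, some colinear $\xi:V\to M$ and some $w\in W_V$. The element
$n'=\sum_i\xi(e_i)e^i\in M$ is coinvariant, and $n'w=\sum_i\xi(e_i)e^i(\pi_Vw)=n$. So $P$ is a
generator. By Lemma~\ref{known}, $P$ is a left faithfully flat $H$-Galois extension of
$B=P^{coH}$.

Next, we show that $P$ is $T$-regular. Take as letters the elements of bases of $U$, of $W$, and
of a complement of $k1$ in $A$. The relations reduce a product of two letters from $A$, and a
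letter from $U$ followed by a letter from $W$. Each reduction shortens words. The only
ambiguities are products of three letters from $A$, and these are resolvable by associativity.
By the diamond lemma \cite{b78}, the irreducible words form a basis of $P$. Let $P_n$ be the span
of words of length at most $n$. It is a subcomodule, and $P_n/P_{n-1}$ is the direct sum of the
comodules
\[
X_1\ot\dots\ot X_n,\qquad X_i\in\{A/k1,\,U,\,W\},
\]
in which no pair $(X_i,X_{i+1})$ equals $(A/k1,A/k1)$ or $(U,W)$. All these are $T$-regular.
Hence so is $P$.

Suppose that $s$ is a strong connection. Then $h\mapsto(\id\ot_Bs)(\chi^{-1}(1\ot h))$ embeds $H$
colinearly in $P\ot P$, where $H$ coacts on the second factor. Thus $H$ is $T$-regular. Every
comodule embeds in a sum of copies of $H$, so every comodule is $T$-regular. This contradicts
the hypothesis.
\end{proof}

Hopf algebras with a surjective non-injective antipode were constructed by Schauenburg
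\cite{s00}. On the other hand, the antipode of $K_\IN$ is injective. So the next theorem shows
that neither half of bijectivity suffices for the converse of \cite[Corollary~2.4]{dgh}.

\begin{theorem}\label{ex2}
Assume that the antipode of $H$ is surjective but not injective, or that $H=K_\IN$. Then there is
a left faithfully flat $H$-Galois extension without a strong connection. It has no total integral
and is not right faithfully flat.
\end{theorem}

\begin{proof}
The last sentence follows from the preceding one by Theorem~\ref{main2}. We verify the
hypothesis of Lemma~\ref{toep}.

In the first case take $T=H$. The antipode is a colinear surjection $H^S\to H$. A
finite-dimensional comodule embeds in some $H^n$, so it is a quotient of a subcomodule of
$(H^S)^n$, and such a subcomodule is $T$-regular. If $0\neq c\in\Ker S$, then
$c\sw1\ot S(c\sw2)\neq0$, as one sees by applying $\id\ot\eps$. However,
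\[
\psi_H\big(c\sw1\ot S(c\sw2)\big)=S(c\sw3)\ot c\sw1S(c\sw2)=S(c)\ot1=0 .
\]
So $H$ is not $T$-regular.

Now let $H=K_\IN$, where $\IN=\{1,2,\dots\}$. Write $H$ as the free product $H_n*H_n'$, with
$H_n=K_{\{1,\dots,n\}}$ and $H'_n=K_{\{n+1,n+2,\dots\}}$. Let $(u_{ij})$ be the coefficient
matrix of $Y_1$, so that $\dr e_j=\sum_ie_i\ot u_{ij}$. Let $T_1$ be the right $H_1$-module with
generators $t_1,t_2$ and relations $\sum_jt_ju_{ij}=0$ for $i=1,2$.

We claim that $T_1\neq0$. Otherwise there are $c_{il}\in H_1$ with
$\sum_iu_{ij}c_{il}=\delta_{jl}$. Apply $(\id\ot S)\circ\Delta$, multiply on the right by
$1\ot u_{jr}$, and sum over $j$. This gives
\[
\sum_iu_{ir}(c_{il})\sw1\ot S\big((c_{il})\sw2\big)=1\ot u_{lr}.
\]
Hence $u_{lr}\in S(H_1)$, which contradicts Lemma~\ref{free}.

Put $T=T_1\ot_{H_1}H$ and $T_n=T_1\ot_{H_1}H_n$, so that $T=T_n\ot_{H_n}(H_n*H_n')$. The normal
form in a free product shows that:
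\begin{itemize}
\item[a)] as a right $H_n$-module, $T$ is the direct sum of $T_n$ and a free module;
\item[b)] as a right $H_n'$-module, $T$ is free, with a basis containing a $k$-basis of $T_n$.
\end{itemize}
In particular $T_1\inc T$. The nonzero element $\sum_jt_j\ot e_j$ lies in $\Ker\psi_{Y_1}$, so
$Y_1$ is not $T$-regular.

To compute $\psi_V$ on the right regular module of a Hopf algebra, put
$\kappa(v\ot h)=v\sw0\ot v\sw1S(h)$. Then
\begin{equation}\label{kappa}
\kappa\big(\psi_V(h\ot v)\big)=v\ot S(h),\qquad\kappa(v\ot1)=\dr v .
\end{equation}
Let $V$ be a finite-dimensional $H$-comodule. It is an $H_n$-comodule for some $n$. Since $S$ is
injective, a) and (\ref{kappa}) give $\Ker\psi_V\inc T_n\ot V$.

Next, consider the $H_n'$-comodule $Y=Y_{n+1}$. Suppose that $\zeta\in H_n'\ot Y$ satisfies
$\psi_Y(\zeta)=y\ot1$. By (\ref{kappa}), $\dr y$ lies in $Y\ot(C_{n+1}\cap S(H'_n))=0$. So $y=0$,
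and then $\zeta=0$ by (\ref{kappa}) and the injectivity of $S$. In view of b), it follows that
$0$ is the only element of $T\ot Y$ that $\psi_Y$ maps into $Y\ot T_n$.

These two facts show that $\psi_{Y\ot V}=(\id\ot\psi_V)\circ(\psi_Y\ot\id)$ is injective. Hence
$Y^*\ot Y\ot V$ is $T$-regular. It maps onto $V$ by evaluation.
\end{proof}

It remains to see that flatness cannot be omitted from condition 2) of Theorem~\ref{main2}.

\begin{theorem}\label{ex3}
For $H=K_J$ there is an $H$-Galois extension that has a total integral but is not left flat. In
particular, it has no strong connection.
\end{theorem}

\begin{proof}
Fix $\alpha\in J$ and put $Y=Y_\alpha$. By (\ref{adj}) and Lemma~\ref{free}, for
finite-dimensional $N$ we have
\begin{equation}\label{van}
(N\ot Y)^{coH}=0=\Ext^1(k,N\ot Y).
\end{equation}
The functors $\Ext^i(k,-)$ are computed by the cobar complex, so they commute with directed
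unions. Hence (\ref{van}) holds for every comodule $N$.

Let $M$ be the direct sum of countably many copies of $\bigoplus_{L\not\cong k}E(L)$. It is a
nonzero injective comodule with $M^{coH}=0$. Since $H$ has countable dimension, so does $M$.
Every injective comodule of countable dimension with no nonzero coinvariants is isomorphic to a
direct summand of $M$.

The functor $U\mapsto\Hom^H(M\ot U,M)$ takes colimits to limits, so it is represented by a
comodule $P$. Thus there is a colinear map $M\ot P\to M$, $n\ot p\mapsto np$, such that every
colinear map $M\ot U\to M$ has the form $n\ot u\mapsto n\,a(u)$ for a unique colinear
$a:U\to P$. The maps $\id_M$ and $n\ot p\ot q\mapsto(np)q$ define a unit and a multiplication on
$P$. By uniqueness, they make $P$ a comodule algebra and $M$ a Hopf module. The represented
functor is exact, so $P$ is an injective comodule and has a total integral. Put $B=P^{coH}$.

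We claim that $\nu_{U,V}$ is bijective whenever $U=U_0\ot Y$, with $U_0$ and $V$
finite-dimensional. The comodule $Q=M\ot V^*$ is injective. By (\ref{adj}) and the definition of
$P$, the map $\nu_{U,V}$ is identified with the value at $N=M\ot U$ of the composition map
\[
c_N:\Hom^H(N,M)\ot_B\Hom^H(M,Q)\to\Hom^H(N,Q),\qquad f\ot g\mapsto g\circ f .
\]
Here $B\cong\Hom^H(M,M)$ acts by composition. The map $c_N$ is natural in $N$. It is bijective
for $N=M$, and hence for direct summands of $M$. Since $M$ and $Q$ are injective, both sides
turn left exact sequences into right exact ones. For $N=M\ot U_0\ot Y$, put $I^0=E(N)$ and
$I^1=E(I^0/N)$. By (\ref{van}), neither $I^0$ nor $I^0/N$ has nonzero coinvariants. Thus $I^0$
and $I^1$ are isomorphic to direct summands of $M$. The exact sequence $0\to N\to I^0\to I^1$
proves the claim.

Every finite-dimensional comodule $X$ is a quotient of a comodule $U$ of the above form, namely
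$X\ot Y^*\ot Y$. We use this twice to show that $\chi$ is bijective.

For surjectivity, let $V$ be finite-dimensional and choose a colinear surjection $\pi:U\to V^*$.
By the claim, there are $a_j\in\Gamma(U)$ and $\xi_j\in\Gamma(V)$ with
$\sum_ja_j(u)\xi_j(v)=(\pi u)(v)1$. Then
\[
\chi\Big(\sum_ja_j(u)\ot_B\xi_j(v)\Big)=1\ot(\pi u)(v\sw0)v\sw1 .
\]
Such elements span $1\ot H$, and $\chi$ is left $P$-linear.

For injectivity, let $\chi(\sum_{j=1}^np_j\ot_Bq_j)=0$. Let $V\inc P^n$ be the subcomodule
generated by $q=(q_j)$, and let $\xi_j\in\Gamma(V)$ be the coordinate maps. As $V$ is spanned by
the vectors $q\sw0f(q\sw1)$ with $f\in H^*$, we have $\sum_jp_j\xi_j(v)=0$ for all $v\in V$. In
other words, $(p_j)$ lies in the kernel of the colinear map
\[
P^n\to P\ot V^*,\qquad(p'_j)\mapsto\sum_{i,j}p_j'\xi_j(e_i)\ot e^i .
\]
Choose $U$ of the above form, a colinear map $(a_j)$ from $U$ into this kernel, and $u\in U$ with
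$a_j(u)=p_j$ for all $j$. Then $\nu_{U,V}(\sum_ja_j\ot_B\xi_j)=0$. By the claim,
$\sum_ja_j\ot_B\xi_j=0$. Evaluating the two factors at $u$ and $q$ gives $\sum_jp_j\ot_Bq_j=0$.

So $B\inc P$ is $H$-Galois. The Hopf module $M$ is nonzero and $M^{coH}=0$. By
Lemma~\ref{known}, $P$ is not left flat.
\end{proof}

\begin{remark}
The direct product of two $H$-Galois extensions is $H$-Galois. Combining Theorems \ref{ex1} and
\ref{ex3}, we obtain a $K_J$-Galois extension with a total integral that is flat on neither
side. Unlike Theorem~\ref{ex1}, Theorems \ref{ex2} and \ref{ex3} do not characterise the Hopf
algebras for which their phenomena occur, and we do not know such a characterisation.
\ere

\section{A quantum homogeneous space without a strong connection}

For coalgebra-Galois extensions, faithful flatness fails to provide a strong connection even
when the antipode is bijective. We look for a quotient coalgebra $C$ of a cosemisimple Hopf
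algebra such that the trivial $C$-comodule splits off as a block, while another block is not
semisimple. The first property will give faithful flatness, and the second will obstruct
connections. We define $C$ by a twisted primitive element, as is done for the Podle\'s spheres
(see \cite{ms99}), but at a cube root of unity. For quotient Hopf algebras, cosemisimple Hopf
algebras have been used to produce failures of faithful coflatness; see \cite[Remark~2.3]{c14}.

In this section $k=\IC$, and $\omega$ is a primitive cube root of unity. Consider the
$4\times4$ block diagonal matrices
\[
F=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix}\oplus I_2,\qquad
G=\begin{pmatrix}\omega&0\\0&\omega^2\end{pmatrix}\oplus I_2,\qquad
X=\begin{pmatrix}0&3\\1&0\end{pmatrix}\oplus 0_2 .
\]
Let $H$ be the Hopf algebra of the bilinear form $F$, due to Dubois-Violette and Launer
\cite{dl90}. It is generated by the entries of a $4\times4$ matrix $a$, subject to
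\[
a^TFa=F,\qquad aF^{-1}a^T=F^{-1}.
\]
Its coproduct is $\Delta a_{ij}=\sum_la_{il}\ot a_{lj}$, and its antipode $S(a)=F^{-1}a^TF$ is
bijective. Bichon proved \cite[Theorem~1.1]{b03} that the category of $H$-comodules is
equivalent to that of $\mathcal O(SL_q(2))$-comodules, where
$q^2+\mathrm{tr}(F(F^{-1})^T)\,q+1=0$. Here the trace is $-\omega-\omega^2+2=3$, so $q$ is real
and $|q|\neq1$. As $q$ is not a root of unity, $H$ is cosemisimple.

Direct multiplication gives $G^TFG=F$ and $FX+X^TFG=0$. These identities imply
$GF^{-1}G^T=F^{-1}$ and $F^{-1}X^T+XF^{-1}G^T=0$. Together, the four identities say that there
is an algebra homomorphism
\[
H\to M_2(\IC),\qquad h\mapsto\begin{pmatrix}\eps(h)&x(h)\\0&g(h)\end{pmatrix},
\qquad\text{with}\quad g(a)=G,\ \ x(a)=X .
\]
For $t\in\IC$, put $z_t=x+tg\in H^*$. Then
\begin{equation}\label{z}
z_t(hh')=\eps(h)x(h')+z_t(h)g(h').
\end{equation}
The convolution algebra $H^*$ acts on every comodule by $f\cdot v=v\sw0f(v\sw1)$. We write
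$V=\IC^4$ for the fundamental comodule, on which $f$ acts by the matrix $f(a)$. Let
\[
p(t)=t^3-3t-2=(t-2)(t+1)^2,\qquad z=z_2 .
\]

\begin{lem}\label{cubic}
The subalgebra $D\inc H^*$ generated by $z$ is isomorphic to $\IC[t]/(p)$. As a $D$-module, $V$
contains $D$ as a direct summand.
\end{lem}

\begin{proof}
Call a comodule good if $p(z_t)$ acts on it as the scalar $p(t)$ for every $t\in\IC$. The trivial
comodule is good. On the first block of $V$, the element $z_t$ acts by a matrix with trace $-t$
and determinant $t^2-3$. Its characteristic polynomial is
\[
\lambda^2+t\lambda+t^2-3=\frac{p(\lambda)-p(t)}{\lambda-t}.
\]
On the second block $z_t$ acts as $t$. Hence $V$ is good.

Let $V'$ and $V''$ be good. By (\ref{z}), $z_t$ acts on $V'\ot V''$ as $1\ot x+z_t\ot g$. On
$V''$, the equality $p(x+t'g)=p(t')$ is a polynomial identity in $t'$. We may substitute for
$t'$ the operator $z_t\ot1$, since it commutes with $1\ot x$ and $1\ot g$. This gives
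\[
p(1\ot x+z_t\ot g)=p(z_t)\ot1=p(t).
\]
So all tensor powers of $V$ are good. Their coefficients span $H$, whence $p(z)=p(2)\eps=0$.

Finally, $z$ acts on the first block of $V$ by a non-scalar matrix with characteristic
polynomial $(\lambda+1)^2$, and on the second block as $2$. Both assertions follow.
\end{proof}

The annihilator $D^\perp\inc H$ is a coideal, because $D$ is a finite-dimensional subalgebra. By
(\ref{z}), each $z^n(hh')$ is a finite sum $\sum_id_i(h)f_i(h')$ with $d_i\in D$ and
$f_i\in H^*$. So $D^\perp$ is also a right ideal. Put $C=H/D^\perp\cong D^*$. Then $C$-comodules
are the same as modules over
\begin{equation}\label{D}
D\cong\IC\times\IC[t]/(t+1)^2 .
\end{equation}
There are two simple ones. The first is $\IC e$, on which $z$ acts as $z(1)=2$. It is projective
and injective. The second, which we call $N$, has $z$ acting as $-1$. It is neither projective
nor injective.

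\begin{theorem}\label{ex4}
The space $B=\{h\in H\mid z\cdot h=2h\}$ is a left coideal subalgebra of $H$, and $H/B^+H$ is the
three-dimensional coalgebra $C$. Moreover:
\begin{enumerate}
\item[1)] $B\inc H$ is a $C$-Galois extension with a bijective entwining map, and $H$ is left and
right faithfully flat over $B$.
\item[2)] This extension has no strong connection, and not all of its entwined modules are
injective as comodules.
\item[3)] The left coideal $M=\{h\in H\mid z\cdot h=-h\}$ is a left $B$-module that is not
projective.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $B=H^{coC}$, which is a subalgebra. The action of $z$ is left $B$-linear and commutes
with the left coaction $\Delta$. So $B$ and $M$ are left coideals, and $M$ is a left $B$-module.

1) Since $\IC e$ is a projective comodule, $(-)^{coC}$ is exact, and $H$ is a projective entwined
module. By Lemma~\ref{cubic}, every $C$-comodule is a quotient of a sum of copies of $V$. Hence
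every entwined module is a quotient of a sum of copies of $V\ot H$. The fundamental theorem of
Hopf modules gives $V\ot H\cong H^4$ as Hopf modules, and so as entwined modules. Thus $H$ is a
projective generator. By Lemma~\ref{known}, the extension is $C$-Galois and left faithfully
flat, and $(-)^{coC}$ is an equivalence. Applying $\IC\ot_H-$ to $\chi$ gives $H/B^+H\cong C$.

The entwining map has the inverse $h\ot c\mapsto cS^{-1}(h\sw2)\ot h\sw1$. So it is an
isomorphism of entwined modules $C\ot H\cong H\ot C$. The algebra (\ref{D}) is Frobenius. Hence
$C$ is a projective comodule with $\IC e$ as a direct summand. It follows that $H\ot C$ is a
projective entwined module with $H$ as a direct summand. The equivalence $(-)^{coC}$ takes
$H\ot C$ to the right $B$-module $H$. This module is therefore projective and has $B$ as a direct
summand, so it is faithfully flat.

2) By cosemisimplicity, $\IC1$ is a direct summand of the $H$-comodule $H$. Therefore
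$N\cong N\ot\IC1$ is a direct summand of the entwined module $N\ot H$, viewed as a $C$-comodule.
Since $N$ is not injective, neither is $N\ot H$. By Theorem~\ref{main1}, there is no strong
connection.

3) By 1) and Lemma~\ref{mu}, $H$ is an injective $C$-comodule. The modules associated with the
simple comodules are $\Gamma(\IC e)=B$ and $\Gamma(N)\cong M$. If $M$ were projective,
condition 4) of Theorem~\ref{main1} would hold, contrary to 2).
\end{proof}

\begin{corollary}
There is a Hopf algebra with bijective antipode that is left and right faithfully flat over a
right coideal subalgebra $A$, and has a left-right relative Hopf module that is not projective
over $A$. Thus the answer to \cite[Question~1.9]{m94} is negative. The assumptions on global
dimension cannot be removed from \cite[Theorem~8.6]{sk} or from Corollary~\ref{hom}.
\end{corollary}

\begin{proof}
Take the Hopf algebra $H^{cop}$, the subalgebra $A=B$ and the module $M$.
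\end{proof}

\section{Appendix: Free Hopf algebras}

Here we prove Lemma~\ref{free}. The first step is a variant of the basis found by Nichols
\cite{n78}, in which the leading terms are chosen so that the relations stay quadratic.

Write $K=K_J$. For $a=(\alpha,r)$ with $\alpha\in J$ and $r\in\{0,1,2,\dots\}$, we call $r$ the
level of $a$ and put $a^+=(\alpha,r+1)$. The algebra $K$ has generators $u^a_{ij}$, with
$i,j\in\{1,2\}$, and relations
\[
\sum_lu^a_{il}u^{a^+}_{jl}=\delta_{ij}=\sum_lu^{a^+}_{li}u^a_{lj}.
\]
Its coproduct is $\Delta u^a_{ij}=\sum_lu^a_{il}\ot u^a_{lj}$, and $S(u^a_{ij})=u^{a^+}_{ji}$.
The coalgebra $C_\alpha$ is spanned by the elements $u^{(\alpha,0)}_{ij}$.

\begin{proof}[Proof of Lemma~\ref{free}]
1) Let $c=c(a)\in\{1,2\}$ have the parity of the level of $a$, and let $c'$ be the other index.
With $A=u^a$ and $A'=(u^{a^+})^T$, write the relations as reduction rules:
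\[
A_{ic}A'_{cj}\to\delta_{ij}-A_{ic'}A'_{c'j},\qquad
A'_{ic}A_{cj}\to\delta_{ij}-A'_{ic'}A_{c'j}.
\]
Order the letters $u^a_{ij}$ first by a well-ordering of the indices $a$. For fixed $a$, order
them compatibly with the number of true statements among $j=c(a)$ and $i\neq c(a)$. The rules
are then decreasing for the degree-lexicographic order.

Since $c(a^+)\neq c(a)$, rules belonging to different $a$ do not overlap. The only ambiguities
are $A_{ic}A'_{cc}A_{cj}$ and the word obtained from it by exchanging $A$ and $A'$. The two
reductions of the former lead to
\[
A_{ic'}A'_{c'c'}A_{c'j}+\delta_{ic}A_{cj}-\delta_{c'j}A_{ic'}
\quad\text{and}\quad
A_{ic'}A'_{c'c'}A_{c'j}+\delta_{cj}A_{ic}-\delta_{ic'}A_{c'j}.
\]
Their difference is $A_{ij}-A_{ij}=0$. The other ambiguity is symmetric. By the diamond lemma
\cite{b78}, the irreducible monomials form a basis of $K$.

The map $S^2$ raises all levels by two, so it permutes this basis onto a subset of itself
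injectively. Hence $S$ is injective. Its image is generated by the letters of positive level. It
is therefore spanned by the irreducible monomials with no letter of level zero, and
$C_\alpha\cap S(K)=0$.

2) The type of a monomial is the sequence $w=(a_1,\dots,a_n)$ of its upper indices. Let $K_w$ be
the span of the irreducible monomials of type $w$, so that $K=\bigoplus_wK_w$. A monomial of type
$w$ reduces to an element of $K_w$ plus shorter terms. Let $\Delta_w:K_w\to K_w\ot K_w$ be the
$(w,w)$-component of $\Delta$. We claim that $\Delta_w$ is injective.

Let $Z=(k^2)^{\ot n}$, with its standard basis $\{e_{\mathbf i}\}$. Let $R\inc Z$ be spanned by
the tensors that have $\sum_le_l\ot e_l$ in two positions $\sigma,\sigma+1$ with
$a_\sigma=a_{\sigma+1}^+$. Define $R'$ in the same way, using the positions with
$a_{\sigma+1}=a_\sigma^+$. Sending $e_{\mathbf i}\ot e_{\mathbf j}$ to the $w$-component of
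$u^{a_1}_{i_1j_1}\cdots u^{a_n}_{i_nj_n}$ gives a well-defined map
\[
Z/R\ot Z/R'\to K_w .
\]
The reduction rules, with their constant terms omitted, hold in its domain. So the domain is
spanned by the tensors corresponding to irreducible monomials, and the map is an isomorphism. In
these terms,
\[
\Delta_w(y\ot y')=y\ot\Omega\ot y',\qquad
\Omega=\sum_{\mathbf l}[e_{\mathbf l}]\ot[e_{\mathbf l}]\in Z/R'\ot Z/R .
\]
The coordinate functional of the alternating multi-index $(1,2,1,2,\dots)$ vanishes on $R$ and
on $R'$. Its tensor square takes the value $1$ on $\Omega$. Hence $\Omega\neq0$, which proves
the claim.

Next we show that, for $y\in K$,
\begin{equation}\label{imp}
\Delta y\in C_\alpha\ot K+K\ot S(K)\quad\Longrightarrow\quad y\in C_\alpha\oplus S(K).
\end{equation}
Elements of $C_\alpha\oplus S(K)$ satisfy the hypothesis. Subtracting one of them, we may assume
that $y$ has components only in types that contain a level zero index and differ from
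$((\alpha,0))$. If $y\neq0$, choose a type $w$ of maximal length with $y_w\neq0$. The
$(w,w)$-component of $\Delta y$ is then $\Delta_w(y_w)\neq0$. But elements of
$C_\alpha\ot K+K\ot S(K)$ have no such component. So $y=0$, and (\ref{imp}) follows.

The coefficients of $V^*$ lie in $S(K)$, and those of $Y_\alpha$ lie in $C_\alpha$. By 1), there
is no nonzero colinear map $V^*\to Y_\alpha$. Now consider an extension
$0\to Y_\alpha\to Q\to V^*\to0$. In a basis of $Q$ that extends a basis of $Y_\alpha$, the
coefficient matrix is block triangular. Its diagonal blocks have entries in $C_\alpha$ and in
$S(K)$, and its off-diagonal entries satisfy the hypothesis of (\ref{imp}). Hence $Q$ is a
comodule over the direct sum of coalgebras $C_\alpha\oplus S(K)$. It is then the direct sum of a
$C_\alpha$-comodule and an $S(K)$-comodule, so the extension splits.
\end{proof}

\end{document}
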